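\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Grpd}{\mathbf{Grpd}}
\newcommand{\XMod}{\mathbf{XMod}}
\newcommand{\XSqr}{\mathbf{XSqr}}
\newcommand{\Nil}{\mathbf{Nil}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\uA}{\underline{A}}
\newcommand{\SH}{{\rm (SH)}}
\newcommand{\Cax}[1]{{\rm (C.#1)}}
\newcommand{\Wax}[1]{{\rm (W.#1)}}

\title[Internal crossed squares and crossed cubes]{Internal crossed squares and crossed cubes via non-abelian tensor products}
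\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semi-abelian category, crossed square, crossed $n$-cube, internal $n$-fold groupoid, commutator, non-abelian tensor product}
\subjclass[2020]{18D40, 18E13, 18G45}

\begin{document}

\begin{abstract}
We prove that, in any semi-abelian category, internal $n$-fold groupoids are equivalent to cubes of crossed modules equipped with morphisms out of their \emph{non-abelian tensor products}. For $n=2$ this shows that every \emph{weak crossed square} is a crossed square, which answers a question of di Micco and Van der Linden.
\end{abstract}

\maketitle

\section{Introduction}
Our purpose is to describe \emph{internal crossed squares}, and their analogues in all dimensions, in terms of crossed modules and non-abelian tensor products. The description is valid in an arbitrary semi-abelian category~\cite{JMT,BB}.

Let us first recall the situation for groups. A double groupoid in groups normalises to a commutative square
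\begin{equation}\label{Square}
\vcenter{\xymatrix{P \ar[r]^{p_M} \ar[d]_{p_N} & M\ar[d]\\ N \ar[r] & L,}}
\end{equation}
and can be recovered from this square, the actions of $L$, and a pairing $M\times N\to P$; see~\cite{GWL,Loday}. Brown and Loday~\cite{BL} turned the pairing into a morphism $h\colon M\otimes N\to P$ out of the non-abelian tensor product. Ellis and Steiner~\cite{ES} described $n$-fold groupoids in groups by means of \emph{crossed $n$-cubes}, and Ellis~\cite{Ellis} did so for several varieties of algebras.

In a semi-abelian category $\A$, Janelidze's equivalence $\XMod(\A)\simeq\Grpd(\A)$ from~\cite{Jan} may be iterated, so that $\XSqr(\A)=\XMod(\XMod(\A))$ is equivalent to the category of double groupoids. Assuming the \emph{Smith is Huq} condition \SH, di Micco and Van der Linden~\cite{dMVdL} used this to construct $M\otimes N$ in $\A$. They then introduced \emph{weak crossed squares}: squares~\eqref{Square} with actions and a morphism $h\colon M\otimes N\to P$, subject to four axioms modelled on the case of groups. They proved that each crossed square gives rise to a weak one. They obtained the converse for groups and for Lie algebras, and in general when $h$ is a regular epimorphism whose kernel is normal in the double groupoid that defines $M\otimes N$ \cite[Theorem~8.10]{dMVdL}. They asked whether the converse always holds, and suggested that a stronger condition on $\A$ might be needed. We know of no later progress on this question.

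It turns out that no condition is needed, either on $h$ or on $\A$: \emph{in every semi-abelian category, crossed squares and weak crossed squares form equivalent categories} (Theorem~\ref{Thm Squares}). Even \SH\ may be dropped, once the tensor product is defined through the Smith commutator. This is the two-dimensional case of our main result, Theorem~\ref{Thm Cubes}: \emph{for every $n\geq 1$, internal $n$-fold groupoids are equivalent to weak crossed $n$-cubes}. Such a cube consists of $L$-crossed modules $M_A$, indexed by the non-empty subsets $A$ of $\{1,\dots,n\}$, and morphisms
\[
M_{A_1}\otimes\dots\otimes M_{A_k}\to M_B\qquad (\emptyset\neq B\subseteq A_1\cup\dots\cup A_k)
\]
which satisfy a unit axiom, a projection axiom and an associativity axiom.

The difficulty is to build an $n$-fold groupoid out of a weak cube $M$. We proceed as follows.
\begin{enumerate}
\item Form the universal multiple groupoid which has one direction for each of the crossed modules $M_A$. Its corners are their tensor products.
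\item Replace the direction of $M_A$ by one direction for each $i\in A$, using double groupoids of commutative squares.
\item Merge all directions that carry the same label $i$. On corners, each merge is a pushout. This yields an $n$-fold groupoid $G$ whose weak cube covers $M$.
\item Show that the kernel pair of this cover comes from an equivalence relation on $G$, and take the quotient.
\end{enumerate}

We use Loday's presentation of multiple groupoids by idempotents~\cite{Loday}. The indexing by subsets, and the idea that the structure maps evaluate commutators, are taken from~\cite{ES}. Our tensor product of several factors directly extends the construction in~\cite{dMVdL}. The merging step is related to Conduch\'e's mapping cone of a crossed square of groups~\cite{Conduche} and to Brown's coproduct of crossed modules~\cite{Brown}.

Section~\ref{Sec Corners} introduces the corners of a multiple groupoid, and Section~\ref{Sec Directions} explains how to double and to merge directions. Tensor products and weak crossed cubes are defined in Section~\ref{Sec Tensor}. The equivalence is proved in Section~\ref{Sec Equivalence} and specialised to squares in Section~\ref{Sec Squares}. In Section~\ref{Sec Examples} we show that tensor products of $n$ factors cannot be avoided in general, while under \SH\ the binary structure maps determine the others, as in~\cite{ES}. There we also remove the hypothesis of algebraic coherence from the computation of the tensor product of abelian objects in~\cite[Theorem~7.4]{dMVdL}.

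\section{Multiple groupoids and their corners}\label{Sec Corners}
Throughout, $\A$ is a semi-abelian category and all index sets are finite. We argue with generalised elements; \emph{locally} means after precomposition with a regular epimorphism. We write $\Eq(f)$ for the kernel pair of $f$.

We need the following standard facts~\cite{Ped,BB}. Reflexive relations are equivalence relations, and $R\vee S=R\circ S$. The Smith commutator $[R,S]$ is symmetric, monotone and contained in $R\wedge S$. It distributes over binary joins and is preserved by direct images along regular epimorphisms. If $[R,S]$ is trivial, then so is the commutator of the restrictions of $R$ and $S$ to any subobject. A reflexive graph with legs $d$ and $c$ carries a groupoid structure if and only if $[\Eq(d),\Eq(c)]$ is trivial. This structure is unique and is preserved by all morphisms of reflexive graphs.

\begin{definition}
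An \emph{$I$-object} is an object $Q$ with commuting idempotents $s_i$, $i\in I$. An \emph{$I$-graph} has further endomorphisms $t_i$ such that $s_it_i=t_i$ and $t_is_i=s_i$, and such that operators with different indices commute. It is an \emph{$I$-groupoid} when $[\Eq(s_i),\Eq(t_i)]$ is trivial for each $i$. For $A\subseteq I$ we put $s_A=\prod_{i\in A}s_i$ and $t_A=\prod_{i\in A}t_i$. The \emph{base} of $Q$ is the image $L$ of $s_I$.
\end{definition}

When $I$ has $n$ elements, $I$-groupoids are the same as internal $n$-fold groupoids: $s_i$ and $t_i$ send a cube to the identities on its source and its target in direction~$i$. They form a semi-abelian category $\Grpd^I(\A)$, closed among $I$-graphs under finite products, subobjects and regular quotients, all of which are computed in $\A$. The reflection of an $I$-graph into $\Grpd^I(\A)$ is its quotient by $\bigvee_i[\Eq(s_i),\Eq(t_i)]$; see~\cite{BG,EG}.

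For an idempotent $s$, the relation $\Eq(s)$ is generated by the pairs $(x,sx)$. Hence it is preserved by regular epimorphisms that commute with the idempotents. Moreover, $\Eq(s_A)=\bigvee_{i\in A}\Eq(s_i)$, and likewise for $t_A$.

For an $I$-object $Q$ and $A\subseteq I$, put
\[
K_A(Q)=\{x\in Q\mid \text{$s_ix=0$ for $i\in A$, and $s_ix=x$ for $i\notin A$}\}.
\]

\begin{lemma}\label{Lem Decomposition}
\begin{enumerate}
\item The functors $K_A$ preserve finite limits and regular epimorphisms, and jointly reflect isomorphisms. Furthermore, $Q=\bigvee_{A\subseteq I}K_A(Q)$.
\item Let $Z$ be a $J$-object, let $J_i\subseteq J$ for $i\in I$, and let $f\colon Z\to Q$ be a regular epimorphism onto an $I$-object such that $s_if=fs_{J_i}$. Then $K_B(Q)$ is the join of those $f(K_S(Z))$ for which $\{i\mid S\cap J_i\neq\emptyset\}=B$.
\end{enumerate}
\end{lemma}
\begin{proof}
A single idempotent amounts to a split short exact sequence. Its kernel and its image generate the middle term, and depend on it through functors that preserve finite limits and regular epimorphisms. Together with the Split Short Five Lemma, this gives (1) by induction on $|I|$.

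For (2), let $Z'$ be $Z$ with the idempotents $s_{J_i}$. By (1), $K_B(Q)=f(K_B(Z'))$. Since $K_B(Z')$ is stable under all $s_j$, it is the join of its intersections with the $K_S(Z)$. Now $K_S(Z)\leq K_{B'}(Z')$ for $B'=\{i\mid S\cap J_i\neq\emptyset\}$, and $K_{B'}(Z')\wedge K_B(Z')=0$ unless $B'=B$.
\end{proof}

An \emph{$L$-groupoid} is an internal groupoid with object of objects $L$; morphisms of $L$-groupoids are the identity on $L$. By~\cite{Jan}, \emph{$L$-groupoids are equivalent to $L$-crossed modules}, and we shall not distinguish between the two. Joins and images of $L$-groupoids are taken on their objects of arrows.

\begin{definition}
Let $Q$ be an $I$-graph with base $L$, and let $\emptyset\neq A\subseteq I$. The \emph{corner} of $Q$ at $A$ is
\[
Q[A]=\{x\in Q\mid \text{$s_ix=s_Ix$ for $i\in A$, and $s_ix=x$ for $i\notin A$}\},
\]
viewed as a reflexive graph on $L$ through $s_I$ and $t_I$. For $\emptyset\neq B\subseteq A$, we write $\mu^A_B\colon Q[A]\to Q[B]$ for the restriction of $t_{I\setminus B}$.
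\end{definition}

Each $\mu^A_B$ is a morphism of reflexive graphs on $L$, since $s_it_{I\setminus B}x=s_Ix$ for $i\in B$. We have $\mu^A_A=1$ and $\mu^B_C\mu^A_B=\mu^A_C$. The kernel of $s_I$ on $Q[A]$ is $K_A(Q)$, so $Q[A]=K_A(Q)\vee L$. Hence $Q\mapsto Q[A]$ preserves finite limits and regular epimorphisms.

\begin{lemma}\label{Lem Blocks}
Let $Q$ be an $I$-groupoid and let $(A_j)_{j\in J}$ be pairwise disjoint non-empty subsets of $I$. Then
\[
Q'=\{x\in Q\mid \text{$s_ix=s_{A_j}x$ for $j\in J$, $i\in A_j$, and $s_ix=x$ for $i\notin\textstyle\bigcup_jA_j$}\},
\]
with the operators $s_{A_j}$ and $t_{A_j}$, is a $J$-groupoid with base $L$, and $Q'[S]=Q[\bigcup_{j\in S}A_j]$. In particular, each corner of $Q$ is an $L$-groupoid.
\end{lemma}
\begin{proof}
That $Q'$ is a $J$-graph with these corners follows from the defining equations. On $Q'$, the relation $\Eq(s_{A_j})$ is the restriction of $R=\bigwedge_{i\in A_j}\Eq(s_i)$, and
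\[
[R,\Eq(t_{A_j})]=\bigvee_{i\in A_j}[R,\Eq(t_i)]\leq\bigvee_{i\in A_j}[\Eq(s_i),\Eq(t_i)]
\]
is trivial. For the last claim, let $J$ be a singleton.
\end{proof}

\section{Doubling and merging directions}\label{Sec Directions}
We now compare multiple groupoids of different dimensions.

\begin{definition}
Let $\varphi\colon I'\to I$ be a surjection, $Q'$ an $I'$-groupoid and $Q$ an $I$-groupoid, both with base $L$. A \emph{$\varphi$-map} is a morphism $g\colon Q'\to Q$ in $\A$ which restricts to morphisms of $L$-groupoids $g_A\colon Q'[A]\to Q[\varphi A]$ such that $g_B\mu^A_B=\mu^{\varphi A}_{\varphi B}g_A$.
\end{definition}

Such maps compose. Up to a bijection, every surjection is a composite of \emph{elementary} ones. These are of the form $H\sqcup\{1,2\}\to H\sqcup\{0\}$, fixing $H$ and sending $1$ and $2$ to~$0$. For $C\subseteq H$ we abbreviate $C\cup\{1,2\}$ to $C12$, and so on.

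\begin{lemma}\label{Lem Criterion}
Let $\varphi$ be elementary. Suppose that $g\colon Q'\to Q$ is the identity on $L$, commutes with $s_i$ and $t_i$ for $i\in H$, and satisfies
\[
gs_1s_2=s_0g,\qquad gt_1t_2=t_0g,\qquad \text{$gt_1x=gx=gt_2x$ whenever $s_1x=s_2x$.}
\]
Then $g$ is a $\varphi$-map.
\end{lemma}
\begin{proof}
The first two equations show that $g$ restricts to morphisms of $L$-groupoids $Q'[A]\to Q[\varphi A]$. It suffices to check compatibility with $\mu^A_B$ for $B=A\setminus\{i\}$. This is clear if $i\in H$. Suppose $i=1$ and $x\in Q'[A]$. If $2\notin A$, then $gt_1x=gt_1t_2x=t_0gx$. If $2\in A$, then $\varphi B=\varphi A$ and $gt_1x=gx$. The case $i=2$ is symmetric.
\end{proof}

\begin{proposition}[Doubling]\label{Prop Doubling}
For every surjection $\varphi\colon I'\to I$ and every $I$-groupoid $Q$, there is a $\varphi$-map $\delta\colon Q'\to Q$ for which all $\delta_A$ are isomorphisms.
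\end{proposition}
\begin{proof}
We may assume that $\varphi$ is elementary. View $Q$ as a groupoid in $\Grpd^H(\A)$, with composition written in diagrammatic order. Let $Q'$ be its double groupoid of commutative squares $x=(a,b,c,d)$, where $a\cdot b=c\cdot d$. Here $s_1x$, $t_1x$, $s_2x$ and $t_2x$ are the degenerate squares on $c$, $b$, $a$ and $d$, respectively. Put $\delta x=a\cdot b$, and identify the bases through $\delta$.

We have $s_1x=s_2x$ exactly when $a$ and $c$ are identities, and then $b=d=\delta x$. So Lemma~\ref{Lem Criterion} applies. Moreover, $\delta$ maps each of the three subobjects defined by $s_2x=x$, by $s_1x=x$ and by $s_1x=s_2x$ isomorphically onto $Q$, and it maps the image of $s_1s_2$ isomorphically onto the image of $s_0$. Under these isomorphisms, the remaining equations that define $Q'[A]$ become those that define $Q[\varphi A]$.
\end{proof}

\begin{proposition}[Merging]\label{Prop Merging}
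Let $\varphi\colon I'\to I$ be elementary and let $Q$ be an $I'$-groupoid. There is a $\varphi$-map $q\colon Q\to\Lambda$ such that $q_C$ is an isomorphism for $\emptyset\neq C\subseteq H$, and such that for every $C\subseteq H$ the square
\begin{equation}\label{Pushout}
\vcenter{\xymatrix{Q[C12]\ar[r]^-{\mu}\ar[d]_-{\mu} & Q[C1]\ar[d]^-{q}\\ Q[C2]\ar[r]_-{q} & \Lambda[C0]}}
\end{equation}
is a pushout of $L$-groupoids. Its two arrows $q$ are jointly extremal-epimorphic in $\A$.
\end{proposition}
\begin{proof}
Put $R_1=\Eq(s_1)\wedge\Eq(t_2)$ and $R_2=\Eq(s_2)\wedge\Eq(t_1)$, and let $q\colon Q\to\Lambda$ be the quotient by $E=R_1\vee R_2$. This relation is stable under $s_i$ and $t_i$ for $i\in H$, and is contained in both $\Eq(s_1s_2)$ and $\Eq(t_1t_2)$. So $\Lambda$ is an $I$-graph, with $s_0$ and $t_0$ induced by $s_1s_2$ and $t_1t_2$. The map $q$ identifies the image of $s_1s_2$ with that of $s_0$, which gives the claim about $q_C$. Since
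\[
[\Eq(s_1s_2),\Eq(t_1t_2)]=[\Eq(s_1),\Eq(t_2)]\vee[\Eq(s_2),\Eq(t_1)]\leq E,
\]
the quotient $\Lambda$ is a groupoid in direction $0$. It inherits this property from $Q$ in the directions of $H$. If $s_1x=s_2x$, then $s_2t_1x=t_1s_1x=s_2x$, so $(x,t_1x)\in R_2$. Likewise $(x,t_2x)\in R_1$. By Lemma~\ref{Lem Criterion}, $q$ is a $\varphi$-map.

Write $P$, $M$, $N$, $W$ for $Q[C12]$, $Q[C1]$, $Q[C2]$, $\Lambda[C0]$. By Lemma~\ref{Lem Decomposition}(2), $W=q(P)\vee q(M)\vee q(N)$. Since~\eqref{Pushout} commutes, $W=q(M)\vee q(N)$.

Next we show that $P\to M\times_WN$ is a regular epimorphism. Consider the $H$-objects
\[
P'=\{s_1x=s_2x=0\},\qquad M'=\{s_1x=0,\ s_2x=x\},\qquad N'=\{s_1x=x,\ s_2x=0\}.
\]
Let $m\in M'$ and $n\in N'$ satisfy $qm=qn$. As $E=R_1\circ R_2$, locally there is an $x$ with $(m,x)\in R_1$ and $(x,n)\in R_2$. Then $s_1x=s_2x=0$, $t_2x=m$ and $t_1x=n$. So $(t_2,t_1)\colon P'\to M'\times_\Lambda N'$ is a regular epimorphism. Applying $K_C$, we see that the morphism of $L$-groupoids $P\to M\times_WN$ is a regular epimorphism on the kernels of the source maps. Hence it is a regular epimorphism.

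Finally, let $u\colon M\to V$ and $v\colon N\to V$ be morphisms of $L$-groupoids that agree on $P$. The morphism $(m,n)\mapsto qm\cdot qn$, from the object of composable pairs $M\times_LN$ to $W$, is a regular epimorphism because its image contains $q(M)$ and $q(N)$. If $qm\cdot qn=qm'\cdot qn'$, then $(m'^{-1}\cdot m,\,n'\cdot n^{-1})$ lies in $M\times_WN$, so it locally comes from $P$. Thus $u(m'^{-1}\cdot m)=v(n'\cdot n^{-1})$, that is, $um\cdot vn=um'\cdot vn'$. Hence $qm\cdot qn\mapsto um\cdot vn$ defines a morphism $W\to V$. It preserves sources, targets and identities, and is the unique morphism that extends $u$ and $v$.
\end{proof}

\section{Tensor products and weak crossed cubes}\label{Sec Tensor}
From now on, $I$ and $J$ are non-empty.

\begin{construction}\label{Con Tensor}
Let $X=(X_j)_{j\in J}$ be a family of $L$-groupoids, and let $Z=Z(X)$ be the colimit in $\A$ of the inclusions $L\to X_j$. Let $s_j$ and $t_j$ act on $X_j$ as its source and target idempotents, and on the other members as the identity. This makes $Z$ a $J$-graph. Let $T=T(X)$ be its reflection into $J$-groupoids. The \emph{non-abelian tensor product} of the family is the $L$-groupoid
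\[
\textstyle\bigotimes_{j\in J}X_j=T[J].
\]
It is a regular quotient of $Z[J]$. It is functorial with respect to families of internal functors that lie over a common morphism $L\to L'$.

For $S\subseteq J$, the idempotent $s_{J\setminus S}$ retracts $Z$ onto $Z((X_j)_{j\in S})$. This retraction sends $[\Eq(s_j),\Eq(t_j)]$ onto the corresponding commutator if $j\in S$, and collapses it otherwise. So the image of $s_{J\setminus S}$ in $T$ is $T((X_j)_{j\in S})$. It follows that $T$ has base~$L$, that $T[\{j\}]=X_j$, and that $T[S]=\bigotimes_{j\in S}X_j$. We obtain natural \emph{projections}
\[
\textstyle\pi_S=\mu^J_S\colon\bigotimes_{j\in J}X_j\to\bigotimes_{j\in S}X_j .
\]
\end{construction}

For two factors and under \SH, this is the tensor product of~\cite[Section~6]{dMVdL}, with the crossed module structure and the projections defined there.

Let $Q$ be an $I$-groupoid, and let $\uA=(A_j)_{j\in J}$ be a family of non-empty subsets of~$I$, repetitions being allowed. We write $\bigcup\uA$ for its union and $\uA_S$ for its restriction to $S\subseteq J$. The inclusions of the corners induce an \emph{evaluation} $\ev\colon Z((Q[A_j])_j)\to Q$. Checking on each member, we find
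\begin{equation}\label{Evaluation}
s_i\ev=\ev s_{\{j\mid i\in A_j\}},\qquad s_I\ev=\ev s_J,\qquad t_I\ev=\ev t_J.
\end{equation}
Hence $\ev$ restricts to a morphism $Z[J]\to Q[\bigcup\uA]$ of reflexive graphs on $L$.

\begin{proposition}\label{Prop h}
This restriction factors uniquely through a morphism of $L$-groupoids
\[
\textstyle h_{\uA}\colon\bigotimes_{j\in J}Q[A_j]\to Q[\bigcup\uA].
\]
Morphisms of $I$-groupoids and $\varphi$-maps commute with these morphisms.
\end{proposition}
\begin{proof}
Suppose first that the $A_j$ are pairwise disjoint. Then $\ev$ is a morphism of $J$-graphs into the $J$-groupoid $Q'$ of Lemma~\ref{Lem Blocks}. So it factors through a morphism of $J$-groupoids $e\colon T\to Q'$, and we take $h_{\uA}=e[J]$.

In general, choose a surjection $\varphi\colon I'\to I$ and pairwise disjoint $A'_j\subseteq I'$ with $\varphi A'_j=A_j$. The map $\delta$ of Proposition~\ref{Prop Doubling} commutes with evaluation and is invertible on corners. This reduces the claim to the first case.

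Uniqueness and the last statement hold because $Z[J]\to T[J]$ is an epimorphism, and the maps in question commute with evaluation.
\end{proof}

For $\emptyset\neq B\subseteq\bigcup\uA$ we put $h^B_{\uA}=\mu^{\bigcup\uA}_Bh_{\uA}$. Applying the proposition to $T(X)$ and a partition $(J_k)_k$ of $J$ into non-empty blocks, we obtain a natural morphism
\[
\textstyle\alpha=h_{(J_k)_k}\colon\bigotimes_k\bigl(\bigotimes_{j\in J_k}X_j\bigr)\to\bigotimes_{j\in J}X_j .
\]
It is the identity if there is only one block, or if all blocks are singletons.

\begin{definition}\label{Def Cube}
A \emph{weak crossed $I$-cube} $M$ over $L$ consists of $L$-crossed modules $M_A$, for $\emptyset\neq A\subseteq I$, and morphisms of $L$-crossed modules
\[
\textstyle h^B_{\uA}\colon\bigotimes_{j\in J}M_{A_j}\to M_B\qquad(\emptyset\neq B\subseteq\bigcup\uA),
\]
invariant under reindexing of the family $\uA$, such that:
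\begin{enumerate}[{\rm (C.1)}]
\item $h^A_{(A)}=1_{M_A}$;
\item $h^B_{\uA}=h^B_{\uA_S}\circ\pi_S$ whenever $B\subseteq\bigcup\uA_S$;
\item $h^C_{(B_k)_k}\circ\bigotimes_kh^{B_k}_{\uA_{J_k}}=h^C_{\uA}\circ\alpha$ for every partition $(J_k)_k$ of $J$ and all non-empty $B_k\subseteq\bigcup\uA_{J_k}$ and $C\subseteq\bigcup_kB_k$.
\end{enumerate}
A \emph{morphism} $M\to M'$ consists of a morphism $L\to L'$ and morphisms of crossed modules $M_A\to M'_A$ over it that commute with all $h^B_{\uA}$.
\end{definition}

\begin{remark}\label{Rem Finite}
Write $\mu^A_B=h^B_{(A)}$. Given $\uA$ and $B$, choose a partition of $B$ into blocks $B_j\subseteq A_j$, indexed by some $S\subseteq J$. By \Cax2 and \Cax3,
\[
\textstyle h^B_{\uA}=h^B_{(B_j)_{j\in S}}\circ\bigotimes_{j\in S}\mu^{A_j}_{B_j}\circ\pi_S .
\]
So the structure is determined by finitely many morphisms: the $\mu^A_B$, and one morphism for each partition of a subset of $I$.
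\end{remark}

\begin{proposition}\label{Prop U}
The corners of an $I$-groupoid $Q$, with the morphisms $h^B_{\uA}$, form a weak crossed $I$-cube $UQ$.
\end{proposition}
\begin{proof}
Axiom \Cax1 is clear. For the other two, lift the $A_j$ to pairwise disjoint sets as in the proof of Proposition~\ref{Prop h}. The sets $B$, $B_k$ and $C$ can then be lifted so that the required inclusions still hold. Since $\delta$ identifies all the morphisms involved, we may assume that the $A_j$ are pairwise disjoint.

The morphism of $J$-groupoids $e\colon T\to Q'$ restricts to $h_{\uA_S}$ on $T[S]$ and commutes with $t_{J\setminus S}$. This gives \Cax2. Put $D_k=\bigcup\uA_{J_k}$. Since $e$ commutes with evaluation,
\[
\textstyle h_{\uA}\circ\alpha=h_{(D_k)_k}\circ\bigotimes_kh_{\uA_{J_k}}.
\]
Let $B=\bigcup_kB_k$. As the $D_k$ are disjoint, $t_{I\setminus B}$ restricts to $\mu^{D_k}_{B_k}$ on $Q[D_k]$. Hence
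\[
\textstyle\mu^{\bigcup\uA}_B\circ h_{(D_k)_k}=h_{(B_k)_k}\circ\bigotimes_k\mu^{D_k}_{B_k}.
\]
Combining these two equations and composing with $\mu^B_C$, we obtain \Cax3.
\end{proof}

\begin{lemma}\label{Lem Covers}
For each $j\in J$, let $(X_{j,r}\to X_j)_r$ be a non-empty finite family of morphisms of $L$-groupoids which is jointly extremal-epimorphic in $\A$. Then the morphisms $\bigotimes_jX_{j,r_j}\to\bigotimes_jX_j$, for all choices of $(r_j)_j$, are jointly extremal-epimorphic in $\A$.
\end{lemma}
\begin{proof}
The induced morphism $Z'=Z((X_{j,r})_{j,r})\to T(X)$ is a regular epimorphism. By Lemma~\ref{Lem Decomposition}(2), $T[J]$ is the join of the images of the $Z'[S]$, where $S$ is a set of pairs $(j,r)$ in which every $j$ occurs. On $Z'[S]$, the morphism factors as
\[
\textstyle Z'[S]\to\bigotimes_{(j,r)\in S}X_{j,r}\to\bigotimes_{(j,r)\in S}X_j\xrightarrow{h}T[J].
\]
Choose $V\subseteq S$ containing exactly one pair $(j,r_j)$ for each $j$. By \Cax2 in $UT$, the last arrow is $\pi_V$. By naturality of $\pi_V$, the composite factors through $\bigotimes_jX_{j,r_j}$.
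\end{proof}

\section{Multiple groupoids as weak crossed cubes}\label{Sec Equivalence}
We show that weak subcubes of a cube $UQ$ come from $I$-groupoids, and that each weak cube is a quotient of some $UG$. The equivalence follows from these two facts.

\begin{lemma}\label{Lem Sub}
Let $M\to UQ$ be a morphism of weak crossed $I$-cubes whose components are monomorphisms. Then it induces an isomorphism $M\cong UY$ for a sub-$I$-groupoid $Y\leq Q$.
\end{lemma}
\begin{proof}
Regard each $M_A$, and the base $L_0$ of $M$, as subobjects of $Q$. Put $Y=\bigvee_AM_A$. Each $M_A$ is stable under $s_i$. On $M_A$, the operator $t_i$ is the identity if $i\notin A$, the target map if $A=\{i\}$, and $\mu^A_{A\setminus\{i\}}$ otherwise. So $Y$ is a sub-$I$-groupoid of $Q$.

Evaluation is a regular epimorphism $Z=Z((M_A)_A)\to Y$ satisfying~\eqref{Evaluation}. By Lemma~\ref{Lem Decomposition}(2), $Y$ has base $L_0$, and $Y[B]$ is the join of the images of the $Z[S]$, where $S$ is a set of subsets with union $B$. On $Z[S]$, evaluation factors through the structure map $\bigotimes_{A\in S}M_A\to M_B$. Hence $Y[B]\leq M_B$, and the opposite inclusion is clear.
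\end{proof}

A surjection $\varphi\colon I'\to I$ turns a weak crossed $I$-cube $M$ into a weak crossed $I'$-cube $\varphi^*M$, with $(\varphi^*M)_A=M_{\varphi A}$ and structure maps $h^{\varphi B}_{\varphi\uA}$. By Proposition~\ref{Prop h}, a $\varphi$-map $Q'\to Q$ induces a morphism $UQ'\to\varphi^*UQ$. In the next two lemmas, all morphisms are the identity on $L$.

\begin{lemma}\label{Lem Descent}
Let $\varphi\colon I'\to I$ be a surjection and $f\colon UQ\to\varphi^*M$ a morphism. There are a $\varphi$-map $q\colon Q\to\Lambda$ and a morphism $\bar f\colon U\Lambda\to M$ such that $\bar f_{\varphi A}q_A=f_A$ for all $A$.
\end{lemma}
\begin{proof}
By induction we may assume that $\varphi$ is elementary. Take $q$ as in Proposition~\ref{Prop Merging}. For $\emptyset\neq C\subseteq H$, put $\bar f_C=f_Cq_C^{-1}$. For any $C\subseteq H$, the maps $\mu^{C12}_{C1}$ and $\mu^{C12}_{C2}$ of $\varphi^*M$ are identities by \Cax1. So $f_{C1}\mu^{C12}_{C1}=f_{C12}=f_{C2}\mu^{C12}_{C2}$, and the pushout~\eqref{Pushout} yields $\bar f_{C0}$.

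We must check that $\bar f_Bh^B_{\uA}=h^B_{\uA}\circ\bigotimes_j\bar f_{A_j}$. By Lemma~\ref{Lem Covers}, it suffices to do so after composition with each $\bigotimes_jq_{A'_j}$, where $\varphi A'_j=A_j$. Choose $B'\subseteq\bigcup_jA'_j$ with $\varphi B'=B$. Then
\[
\textstyle\bar f_Bh^B_{\uA}\circ\bigotimes_jq_{A'_j}=\bar f_Bq_{B'}h^{B'}_{\uA'}=f_{B'}h^{B'}_{\uA'}=h^B_{\uA}\circ\bigotimes_jf_{A'_j}=h^B_{\uA}\circ\bigotimes_j(\bar f_{A_j}q_{A'_j}).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem Cover}
For every weak crossed $I$-cube $M$, there are an $I$-groupoid $G$ and a morphism $UG\to M$ whose components are split epimorphisms of $L$-groupoids.
\end{lemma}
\begin{proof}
Let $J$ be the set of non-empty subsets of $I$, and put $T=T((M_A)_{A\in J})$. Let $I'=\{(A,i)\mid i\in A\in J\}$, with projections $\psi\colon I'\to J$ and $\varphi\colon I'\to I$. For $\emptyset\neq S\subseteq I'$ we have $\varphi S\subseteq\bigcup_{A\in\psi S}A$, so we may define
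\[
\textstyle f_S=h^{\varphi S}_{(A)_{A\in\psi S}}\colon T[\psi S]=\bigotimes_{A\in\psi S}M_A\to M_{\varphi S}.
\]
We claim that $f$ is a morphism $\psi^*UT\to\varphi^*M$.

Let $(S_k)_k$ be a family of non-empty subsets of $I'$, and let $\emptyset\neq R\subseteq\bigcup_kS_k$. The set $D=\{(k,A)\mid A\in\psi S_k\}$ is partitioned according to $k$, which gives
\[
\textstyle\alpha\colon\bigotimes_kT[\psi S_k]\to\bigotimes_{(k,A)\in D}M_A.
\]
Choose $V\subseteq D$ that projects bijectively onto $\psi R$. Apply \Cax3 and then \Cax2 in $UT$ to the family of singletons $(\{A\})_{(k,A)\in D}$. The structure map of $UT$ attached to a family of distinct singletons and their union is an identity, so we find $h^{\psi R}_{(\psi S_k)_k}=\pi_V\alpha$. Now \Cax2 and \Cax3 in $M$ give
\[
\textstyle f_R\circ h^{\psi R}_{(\psi S_k)_k}=h^{\varphi R}_{(A)_{A\in\psi R}}\pi_V\alpha=h^{\varphi R}_{(A)_{(k,A)\in D}}\alpha=h^{\varphi R}_{(\varphi S_k)_k}\circ\bigotimes_kf_{S_k},
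\]
which proves the claim.

By Proposition~\ref{Prop Doubling}, $\psi^*UT\cong UQ$ for some $I'$-groupoid $Q$. Lemma~\ref{Lem Descent} now provides $q\colon Q\to G$ and $\bar f\colon UG\to M$. For $S=\{A\}\times A$, the morphism $f_S=\bar f_Aq_S$ is the identity of $M_A$ by \Cax1. So $\bar f_A$ is a split epimorphism.
\end{proof}

\begin{theorem}\label{Thm Cubes}
For every semi-abelian category $\A$ and every non-empty finite set $I$, the functor $U$ is an equivalence from $\Grpd^I(\A)$ to the category of weak crossed $I$-cubes in $\A$.
\end{theorem}
\begin{proof}
The functor $U$ is faithful, since an $I$-groupoid is the join of its corners. Also, two morphisms $M\to UQ$ and $M\to UQ'$ induce a morphism $M\to U(Q\times Q')$, because compatibility with the structure maps can be tested after the product projections.

Given $f\colon UQ\to UQ'$, apply Lemma~\ref{Lem Sub} to $(1,f)\colon UQ\to U(Q\times Q')$. We obtain $Y\leq Q\times Q'$ such that the projection $Y\to Q$ is invertible on the base and on all corners. By Lemma~\ref{Lem Decomposition}(1) it is invertible. The composite $Q\cong Y\to Q'$ induces $f$, so $U$ is full.

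Let $M$ be a weak crossed cube, and take $f\colon UG\to M$ as in Lemma~\ref{Lem Cover}. The kernel pairs $R_A=\Eq(f_A)$ form a weak crossed cube $R$ over $L$. Indeed, its structure maps are defined componentwise, and the axioms follow from those of $UG$ by naturality of $\pi$ and $\alpha$. Lemma~\ref{Lem Sub}, applied to $R\to U(G\times G)$, gives $Y\leq G\times G$ with $Y[A]=R_A$. This relation contains the diagonal of each corner of $G$. So it is reflexive, and hence an equivalence relation in $\Grpd^I(\A)$.

Put $Q=G/Y$. Since corners preserve kernel pairs and regular epimorphisms, $f$ induces isomorphisms $Q[A]\cong G[A]/R_A\cong M_A$. They commute with the structure maps after composition with $\bigotimes_jG[A_j]\to\bigotimes_jQ[A_j]$, and this morphism is a split epimorphism. Thus $UQ\cong M$.
\end{proof}

\section{Weak crossed squares are crossed squares}\label{Sec Squares}
For $I=\{1,2\}$, we shall reduce Definition~\ref{Def Cube} to the axioms of di Micco and Van der Linden.

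\begin{definition}[{\cite[Definition~8.1]{dMVdL}}]
A \emph{weak crossed square} consists of $L$-crossed modules $M$, $N$, $P$ and morphisms of $L$-crossed modules $p_M\colon P\to M$, $p_N\colon P\to N$ and $h\colon M\otimes N\to P$ such that
\begin{enumerate}[{\rm (W.1)}]
\setcounter{enumi}{1}
\item $p_Mh=\pi_M$ and $p_Nh=\pi_N$;
\item $h\circ(p_M\otimes1_N)=\pi_P\colon P\otimes N\to P$ and $h\circ(1_M\otimes p_N)=\pi_P\colon M\otimes P\to P$.
\end{enumerate}
Morphisms consist of three morphisms of crossed modules over a common $L\to L'$ that commute with $p_M$, $p_N$ and $h$.
\end{definition}

The axioms \Wax1 and \Wax4 of~\cite{dMVdL} are absorbed here in the requirement that the data lie in the category of $L$-crossed modules. (That $h$ commutes with the maps to $L$ follows from \Wax2.)

\begin{lemma}\label{Lem Projections}
\begin{enumerate}
\item Let $u\colon X\to M$ and $u'\colon X'\to M$ be morphisms of $L$-crossed modules. Then $u\pi_X=u'\pi_{X'}$ on $X\otimes X'$, and $(u\otimes1)\pi_{X,Y}=(u'\otimes1)\pi_{X',Y}$ on $X\otimes X'\otimes Y$ for every $L$-crossed module $Y$.
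\item For a partition $(J_k)_k$, we have $\pi_V\alpha=\pi_V\pi_k$ if $V\subseteq J_k$. If $j\in J_k$ and $j'\in J_{k'}$ with $k\neq k'$, then $\pi_{j,j'}\alpha=(\pi_j\otimes\pi_{j'})\pi_{k,k'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), naturality lets us assume $u=u'=1_M$. The two equations are then instances of \Cax2: for the family $(\{1\},\{1\})$ in the groupoid $M$, and for $(\{1\},\{1\},\{2\})$ in $T(M,Y)$. In (2), $\pi_V\alpha$ is the structure map $h^V_{(J_k)_k}$ of $UT(X)$, and we apply the formula of Remark~\ref{Rem Finite}.
\end{proof}

\begin{theorem}\label{Thm Squares}
In every semi-abelian category $\A$, normalisation is an equivalence from $\XSqr(\A)$ to the category of weak crossed squares. In particular, every weak crossed square is a crossed square.
\end{theorem}
\begin{proof}
By Theorem~\ref{Thm Cubes}, it suffices to identify weak crossed squares with weak crossed $\{1,2\}$-cubes. We write $1$, $2$ and $12$ for the three non-empty subsets, and $M$, $N$ and $P$ for the corresponding crossed modules.

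Given a weak cube, put $p_M=h^1_{(12)}$, $p_N=h^2_{(12)}$ and $h=h^{12}_{(1,2)}$. The axioms give $p_Mh=h^1_{(1,2)}=\pi_M$ and $h\circ(p_M\otimes1)=h^{12}_{(12,2)}=\pi_P$, and symmetrically. So we have a weak crossed square.

For $A\ni1$, let $u_A\colon M_A\to M$ be $1_M$ or $p_M$, as appropriate. For $A\ni2$, let $v_A\colon M_A\to N$ be $1_N$ or $p_N$. By Remark~\ref{Rem Finite}, whenever $1\in A_j$ and $2\in A_{j'}$ we have
\begin{equation}\label{Formulas}
h^1_{\uA}=u_{A_j}\pi_j,\qquad h^2_{\uA}=v_{A_{j'}}\pi_{j'},\qquad
h^{12}_{\uA}=\begin{cases}h\circ(u_{A_j}\otimes v_{A_{j'}})\circ\pi_{j,j'}&\text{if $j\neq j'$,}\\ \pi_j&\text{if $j=j'$.}\end{cases}
\end{equation}
Thus the square determines the cube, and morphisms of the squares are the same as morphisms of the cubes. It remains to show that, for any weak crossed square, the formulas~\eqref{Formulas} define a weak cube.

We first check that they do not depend on $j$ and $j'$. For $h^1$ and $h^2$ this is Lemma~\ref{Lem Projections}(1). For $h^{12}$, by symmetry it suffices to fix $j'$ and vary $j$. Two choices of $j$ that both differ from $j'$ give the same result, again by Lemma~\ref{Lem Projections}(1). If $j'$ is itself a possible choice, then $v_{A_{j'}}=p_N$, and for $j\neq j'$ axiom \Wax3 gives
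\[
h\circ(u_{A_j}\otimes p_N)\circ\pi_{j,j'}=\pi_P\circ(u_{A_j}\otimes1)\circ\pi_{j,j'}=\pi_{j'}.
\]

Invariance under reindexing and \Cax1 are now immediate. Axiom \Cax2 follows by choosing the indices in $S$. By \Wax2 we have $u_Bh^B_{\uA}=h^1_{\uA}$ if $1\in B$, and $v_Bh^B_{\uA}=h^2_{\uA}$ if $2\in B$.

Finally, consider \Cax3. If $C$ is contained in a single $B_k$, then the left-hand side is $h^C_{\uA_{J_k}}\pi_k$. By Lemma~\ref{Lem Projections}(2) and \Cax2, this equals $h^C_{\uA_{J_k}}\pi_{J_k}\alpha=h^C_{\uA}\alpha$. Otherwise $C=12$, and $1\in B_k$, $2\in B_{k'}$ with $k\neq k'$. Choose $j\in J_k$ and $j'\in J_{k'}$ with $1\in A_j$ and $2\in A_{j'}$. The left-hand side is then
\[
h\circ(h^1_{\uA_{J_k}}\otimes h^2_{\uA_{J_{k'}}})\circ\pi_{k,k'}=h\circ(u_{A_j}\otimes v_{A_{j'}})\circ(\pi_j\otimes\pi_{j'})\circ\pi_{k,k'},
\]
which equals $h^{12}_{\uA}\alpha$ by Lemma~\ref{Lem Projections}(2).
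\end{proof}

\section{Examples and further properties of the tensor product}\label{Sec Examples}
The crossed $n$-cubes of~\cite{ES} involve only binary pairings. We first show that this cannot be achieved in general.

\begin{example}
Let $n\geq2$ and $I=\{1,\dots,n\}$, and let $\A$ be the variety of vector spaces with one $n$-linear operation $\omega$. For $c\in\{0,1\}$, let $Q_c$ have basis $x_1,\dots,x_n,z$, with $\omega(x_1,\dots,x_n)=cz$ and $\omega=0$ on all other tuples of basis vectors. Let $s_i=t_i$ kill $x_i$ and $z$, and fix the other basis vectors. Since $\omega$ vanishes as soon as two arguments lie in $\ker s_i$, this is an $I$-groupoid with base~$0$. Its only non-zero corners are $Q_c[\{i\}]=\langle x_i\rangle$ and $Q_c[I]=\langle z\rangle$.

Neither the corners nor the maps $\mu$ depend on $c$. For a partition of a subset of $I$ into $k$ blocks, where $2\leq k<n$, either one of the tensor factors or the codomain of $h$ is zero. By Remark~\ref{Rem Finite}, $UQ_0$ and $UQ_1$ have the same structure maps for all families with fewer than $n$ members. Yet $Q_0$ is abelian and $Q_1$ is not. So the $n$-ary structure map cannot be omitted from Theorem~\ref{Thm Cubes}.
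\end{example}

\subsection{Higgins commutators}\label{Subsec Higgins}
For subobjects $Y_1,\dots,Y_r\leq X$, the \emph{Higgins commutator} $[Y_1,\dots,Y_r]$ is the image in $X$ of $K_{\{1,\dots,r\}}(Y_1+\dots+Y_r)$, where $s_j$ kills the $j$-th summand. We recall the following from~\cite{MM,HVdL}. It is symmetric, monotone and preserved by direct images. We have $[[Y_1,Y_2],Y_3]\leq[Y_1,Y_2,Y_3]$, and $[Y_1,\dots,Y_r]\leq[Y_1,Y_2,X]$ for $r\geq3$. There is a \emph{join decomposition}
\[
[Y\vee Y',Y_2,\dots]=[Y,Y_2,\dots]\vee[Y',Y_2,\dots]\vee[Y,Y',Y_2,\dots].
\]
A subobject $Y$ is normal if and only if $[Y,X]\leq Y$. If two equivalence relations have normalisations $Y$ and $Y'$, then their Smith commutator has normalisation $[Y,Y']\vee[Y,Y',X]$ \cite[Theorem~4.16]{HVdL}. Condition \SH\ says that for normal subobjects, $[Y,Y']=0$ implies $[Y,Y',X]=0$.

\begin{proposition}
Suppose that $\A$ satisfies \SH\ and that $|J|\geq3$. Then the morphisms $\alpha$ into $\bigotimes_{j\in J}X_j$, for the partitions of $J$ into two blocks, are jointly extremal-epimorphic. Hence a weak crossed cube is determined by the maps $\mu^A_B$ and the maps $M_A\otimes M_B\to M_{A\cup B}$ for disjoint $A$ and $B$.
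\end{proposition}
\begin{proof}
Let $J=\{1,\dots,n\}$, $T=T(X)$ and $K_A=K_A(T)$. Call a partition of $J$ \emph{proper} if it has $k$ blocks with $2\leq k<n$. Let $W\leq T[J]$ be the join of the images of $\alpha$ for all proper partitions. By \Cax3 and induction on $n$, it suffices to prove $W=T[J]$.

Suppose that a family $\uA$ with union $J$ has at least two members, one of which, say $A$, is not a singleton. Then $J$ has a proper partition whose blocks lie in distinct members. Indeed, if $A\neq J$ we take $A$ as one block; if $A=J$ we split off one element of another member. By Remark~\ref{Rem Finite}, $h^J_{\uA}$ factors through $W$.

Put $N_J=W\wedge K_J$ and $N_A=K_A$ for $\{1,2\}\subseteq A\subsetneq J$, and let $N$ be the join of all these subobjects. Consider a commutator whose entries are subobjects of $K_{A_1},\dots,K_{A_r}$, with $r\geq2$ and all $A_j$ non-empty, and possibly copies of $L$. It lies in $K_B$ and in the image of $h_{\uA}$, where $B=\bigcup\uA$. So it lies in $N_B$ in both of the following cases:
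\begin{enumerate}[(a)]
\item some $A_j$ contains $\{1,2\}$;
\item $B$ contains $\{1,2\}$ and every $A_j$ meets $\{1,2\}$.
\end{enumerate}
(In case (b) with $B=J$, a member containing $3$ is not a singleton.) Also, a commutator of a single $N_A$ with copies of $L$ lies in $N_A$, which is normal in $N_A\vee L$.

By the join decomposition, (a) gives $[N,T]\leq N$, so $N$ is normal. Since $\ker s_i=\bigvee_{A\ni i}K_A$, case (b) gives $[\ker s_1,\ker s_2]\leq N$. Applying \SH\ in $T/N$, we find $[\ker s_1,\ker s_2,T]\leq N$. Lemma~\ref{Lem Decomposition}(2), applied to $L+\sum_jK_{\{j\}}\to T$, shows that
\[
K_J=[K_{\{1\}},\dots,K_{\{n\}}]\vee[K_{\{1\}},\dots,K_{\{n\}},L]\leq[\ker s_1,\ker s_2,T]\leq N.
\]
So $K_J=K_J(N)$. The same lemma, applied to $\sum_AN_A\to N$ and combined with~(a), gives $K_J(N)=N_J$. Hence $W=T[J]$. The last statement follows from Remark~\ref{Rem Finite} and \Cax3, by induction on the number of blocks.
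\end{proof}

We end with crossed modules over $L=0$, which are the abelian objects. Let $\Nil_2(\A)$ be the reflective subcategory of objects $X$ with $[X,X,X]=0$. The \emph{bilinear product} $M\diamond_2N$ of abelian objects $M$ and $N$ is the kernel of the comparison from their sum in $\Nil_2(\A)$ to $M\times N$; see~\cite{DHVdL}. For algebraically coherent categories, the next result is~\cite[Theorem~7.4]{dMVdL}, and it is quoted with that hypothesis in~\cite{DHVdL}.

\begin{theorem}
In every semi-abelian category, $M\otimes N\cong M\diamond_2N$ for all abelian objects $M$ and $N$, viewed as crossed modules over $0$.
\end{theorem}
\begin{proof}
Here $Z=M+N$ and $s_i=t_i$. The kernels of $s_1$ and $s_2$ are $Y_1=M\vee[M,N]$ and $Y_2=N\vee[M,N]$. By~\ref{Subsec Higgins}, $T=Z/E$, where
\[
E=\bigvee_{i=1,2}\bigl([Y_i,Y_i]\vee[Y_i,Y_i,Z]\bigr).
\]
The join decomposition writes $[Y_1,Y_1]$ as a join of $[M,M]=0$, of binary commutators with an entry $[M,N]$, and of commutators with at least three entries. All of these lie in $[Z,Z,Z]$. The same holds for $Y_2$, so $E\leq[Z,Z,Z]$.

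Conversely, $[Z,Z,Z]$ is a join of commutators with at least three entries, each equal to $M$ or $N$. Two of the entries coincide, so each such commutator lies in $[M,M,Z]$ or in $[N,N,Z]$, and hence in $E$.

Thus $T=Z/[Z,Z,Z]$ is the sum of $M$ and $N$ in $\Nil_2(\A)$, and its corner $M\otimes N$ is the kernel of $T\to M\times N$.
\end{proof}

\end{document}
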